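\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Wulff}{\mathcal{W}}
\newcommand{\e}{\varepsilon}
\newcommand{\dx}{\,dx}
\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\divo}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Lip}{Lip}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title[Approximation of facets by rounding]{Approximation of general facets by
Cahn-Hoffman facets: an elementary proof by rounding}
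\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Giga and Po\v{z}\'ar
that, in any dimension and for any anisotropy, every facet can be approximated
monotonically by facets carrying a Cahn-Hoffman vector field with
square-integrable divergence. The approximating facet is obtained by rounding a
single Lipschitz function to the nearest integer, and the vector field comes
from the Hahn-Banach theorem.

The argument needs no gradient flow, barriers, gluing of vector fields or
functions of bounded variation. It produces a vector field whose divergence is
even Lipschitz continuous.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with finding, near an arbitrary compact set, a set whose
anisotropic curvature makes sense. For the Euclidean norm any nearby smooth set
will do, because its unit normal extends to a vector field with bounded
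divergence. For a general anisotropy the normal is replaced by a Cahn-Hoffman
vector field, and smoothness of the set no longer ensures that the divergence of
this field is a function. Giga and Po\v{z}\'ar \cite{GP18} proved that suitable
sets are nevertheless always available. Our purpose is to derive their theorem
from textbook facts alone.

Let us fix the terminology, which is that of \cite{GP18}. An \emph{anisotropy}
is a convex, positively one-homogeneous function $W\colon\Rn\to[0,\infty)$ that
vanishes only at the origin. It need not be even or smooth. Its \emph{Wulff
shape}, the unit ball of the polar $W^\circ$, is the compact set
\[
  \Wulff:=\set{\xi\in\Rn:\ \xi\cdot p\le W(p)\text{ for all }p\in\Rn},
\]
and its subdifferential satisfies
\begin{equation}\label{subdiff}
  \partial W(p)=\set{\xi\in\Wulff:\ \xi\cdot p=W(p)}\subset\Wulff=\partial W(0).
\end{equation}

\begin{definition}\label{de:facet}
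An \emph{$n$-dimensional facet} is a pair $(A,\chi)$, where $A\subset\Rn$ is
compact and $\chi\colon\Rn\to\set{-1,0,1}$ vanishes exactly on $A$ and is
continuous on $\Rn\setminus A$.
\end{definition}

\begin{definition}\label{de:CH}
A facet $(A,\chi)$ is a \emph{$W^\circ$-$(L^2)$ Cahn-Hoffman facet} if on some
open set $U\supset A$ one can find a Lipschitz function $\psi$ and a vector field
$z\in L^\infty(U;\Rn)$ with
\[
  \sign\psi=\chi\ \text{ on }U,\qquad
  z\in\partial W(\nabla\psi)\ \text{ a.e.\ on }U,\qquad
  \divo z\in L^2(U).
\]
Here $\sign 0=0$, and the divergence is taken in the sense of distributions.
\end{definition}

The first assertion below is \cite[Theorem~1.3]{GP18}. The second is a
by-product of our proof.

\begin{theorem}\label{th:main}
For every anisotropy $W$, every $n$-dimensional facet $(A,\chi)$ and every
$\rho>0$, there is a $W^\circ$-$(L^2)$ Cahn-Hoffman facet $(G,\tilde\chi)$ with
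\[
  \chi(x)\le\tilde\chi(x)\le\chi^\rho(x):=\sup_{|y-x|\le\rho}\chi(y),
  \qquad x\in\Rn.
\]
Moreover, its vector field can be chosen with a bounded, Lipschitz continuous
divergence.
\end{theorem}

The idea is that the bounds $\chi$ and $\chi^\rho$ take \emph{integer} values.
There is an explicit Lipschitz function $f$ between them, and if
$|u-f|<\frac12$, then the nearest integer to $u$ still lies between them. This
integer is the sign of the function $\psi$ obtained from $u$ by collapsing the
values in $[-\frac12,\frac12]$ to zero. By \eqref{subdiff}, a vector field that
works for $u$ also works for $\psi$. It therefore suffices to find one Lipschitz
function $u$ near $f$ that has a Cahn-Hoffman vector field.

\subsection{Relationship to the resolvent of the total variation energy}
\label{sec:resolvent}

We take for $u$ a periodic minimizer of
\[
  \int W(\nabla u)+\frac\lambda2(u-f)^2\dx
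\]
with $\lambda$ large. This is the anisotropic Rudin-Osher-Fatemi problem
\cite{ROF}, or the resolvent problem for the total variation energy. It also
underlies Chambolle's scheme for curvature flows \cite{Ch,CC}.

The properties of $u$ that we need, collected in Proposition~\ref{pr:function},
are not new. They follow from the results on the resolvent in
\cite[Section~2]{GP16}, where it is used to prove stability, together with the
characterization of the subdifferential of the energy \cite{Moll}. That route
passes through relaxation in $BV$, Anzellotti's pairing, elliptic regularization
and Mosco convergence. We use none of these results. By minimizing among
functions with a prescribed Lipschitz bound, we obtain the proposition directly
in about a page.

\subsection{Literature overview}

Approximating facets were constructed by M.-H.~Giga, Y.~Giga and Po\v{z}\'ar for
the Euclidean norm \cite{GGP14} and for smooth anisotropies \cite{GGP13}.
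Piecewise linear anisotropies in dimensions one and two were treated by an
explicit construction in \cite{GP16}. The general theorem is due to \cite{GP18};
see \cite{GP22} for a survey of its role in the theory of crystalline flows.

The only earlier proof of the general case known to us is the one in
\cite{GP18}. It evolves two truncated distance functions, one for each sign of
$\chi$, by the anisotropic total variation flow. This calls on nonlinear
semigroup theory, the characterization of the subdifferential, and a comparison
principle for the flow. The zero level sets are then controlled by barriers built
from the Wulff shape, and the two vector fields are joined by cut-off functions.
In our proof one minimization replaces the two flows, an energy inequality
replaces the barriers, and rounding treats both signs at once, so that nothing
has to be joined.

The tools that we use are classical. Minimizing under a Lipschitz constraint, and
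then showing by comparison with translates that the constraint is inactive, is
the Hilbert-Haar method; see \cite[Chapter~1]{Giusti}, and \cite{MT} for the
translation argument in the presence of a lower order term. The Hahn-Banach
theorem is a standard source of vector fields in total variation problems; see for
instance \cite{KS}. The Lipschitz envelope \eqref{envelope} is the formula
familiar from McShane's extension theorem \cite{McS}. The fact that truncating a
function preserves its Cahn-Hoffman vector fields appears, for example, in
\cite[Section~2.1]{GP20}. Our contribution is the reduction by rounding, and the
observation that these tools then suffice.

\subsection*{Outline}
Section~\ref{sec:function} approximates a periodic Lipschitz function.
Section~\ref{sec:facet} rounds the result and proves Theorem~\ref{th:main}.
Section~\ref{sec:flow} records the form of the theorem that is used for the
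crystalline mean curvature flow.

\section{Approximability of a single function}\label{sec:function}

Let $n\ge1$, $R>0$ and $\T:=\Rn/R\Z^n$. We regard functions on $\T$ as periodic
functions on $\Rn$, integrate over one period cell, and write $\Lip v$ for the
Lipschitz constant of $v$. We recall that any two Lipschitz functions $v$ and $w$
satisfy
\begin{equation}\label{locality}
  \nabla v=\nabla w\qquad\text{a.e.\ on }\set{v=w}.
\end{equation}

\begin{proposition}\label{pr:function}
Let $f$ be a Lipschitz function on $\T$ and let $\e>0$. There exist a Lipschitz
function $u$ on $\T$, a vector field $z\in L^\infty(\T;\Rn)$ and $\lambda>0$ such
that
\[
  \|u-f\|_\infty<\e,\qquad z\in\partial W(\nabla u)\ \text{ a.e.},\qquad
  \divo z=\lambda(u-f).
\]
\end{proposition}

To find $u$, set $L:=\Lip f$ and, for $\lambda>0$, minimize
\[
  J_f(v):=\int W(\nabla v)+\frac\lambda2(v-f)^2\dx
  \qquad\text{over}\qquad
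  K:=\set{v\colon\T\to\R:\ \Lip v\le L+1}.
\]
A sequence in $K$ that is bounded in $L^2$ is uniformly bounded, so by the
Arzel\`a-Ascoli theorem it has a subsequence converging uniformly to an element of
$K$. The gradients, being bounded, then converge weakly in $L^2$ to the gradient
of the limit. The functional $q\mapsto\int W(q)\dx$ is convex and continuous on
$L^2(\T;\Rn)$, hence weakly lower semicontinuous. Applying this to a minimizing
sequence, we obtain a minimizer $u_\lambda\in K$.

Since $f\in K$ and $W\ge0$,
\[
  \frac\lambda2\int(u_\lambda-f)^2\dx\le J_f(u_\lambda)\le J_f(f)
  =\int W(\nabla f)\dx.
\]
Thus $u_\lambda\to f$ in $L^2$ as $\lambda\to\infty$, and by the compactness just
noted the convergence is uniform. We fix $\lambda$ so large that $u:=u_\lambda$
satisfies $\|u-f\|_\infty<\e$.

We next show that the constraint is inactive.

\begin{lemma}\label{le:lip}
The minimizer satisfies $\Lip u\le L$.
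\end{lemma}

\begin{proof}
Take $h\in\Rn$ and $c>L|h|$, and set
\[
  v:=u(\cdot+h)+c,\qquad g:=f(\cdot+h)+c.
\]
Then $g>f$ everywhere. Moreover, $v$ minimizes $J_g$ over $K$, because $K$ is
invariant under translations and under adding constants. The functions
$\min(u,v)$ and $\max(u,v)$ also belong to $K$. They arise by exchanging $u$ and
$v$ on the open set $D:=\set{u>v}$, and by \eqref{locality} this exchange leaves
the sum of the two gradient terms unchanged. Minimality therefore gives
\begin{align*}
  0&\le J_f(\min(u,v))+J_g(\max(u,v))-J_f(u)-J_g(v)\\
   &=\frac\lambda2\int_D (v-f)^2+(u-g)^2-(u-f)^2-(v-g)^2\dx\\
   &=-\lambda\int_D(u-v)(g-f)\dx.
\end{align*}
The last integrand is positive on the open set $D$, so $D$ is empty. Hence
$u(x)\le u(x+h)+c$ for all $x$, and it remains to let $c\searrow L|h|$.
\end{proof}

We may now vary $u$ in any direction, and this produces the vector field.

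\begin{proof}[Proof of Proposition~\ref{pr:function}]
For a Lipschitz function $\varphi$ on $\T$ put
$\ell(\varphi):=\lambda\int(f-u)\varphi\dx$. By Lemma~\ref{le:lip}, both
$u+t\varphi$ and $u-tu$ lie in $K$ for small $t>0$. As $W$ is subadditive and
positively one-homogeneous,
\begin{align*}
  0&\le J_f(u+t\varphi)-J_f(u)
    \le t\int W(\nabla\varphi)\dx-t\,\ell(\varphi)+O(t^2),\\
  0&\le J_f(u-tu)-J_f(u)
    =-t\int W(\nabla u)\dx+t\,\ell(u)+O(t^2).
\end{align*}
Dividing by $t$ and letting $t\searrow0$, we get
\begin{equation}\label{variation}
  \ell(\varphi)\le\int W(\nabla\varphi)\dx,\qquad
  \ell(u)\ge\int W(\nabla u)\dx.
\end{equation}

The choices $\varphi=\pm1$ show that $\ell$ vanishes on constants. Hence
$\nabla\varphi\mapsto\ell(\varphi)$ is a well-defined linear functional on a
subspace of $L^2(\T;\Rn)$, and it is dominated by the sublinear functional
$q\mapsto\int W(q)\dx$. By the Hahn-Banach theorem it has a linear extension to
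$L^2(\T;\Rn)$ that is dominated in the same way. The extension is bounded, since
$\int W(\pm q)\dx\le C\|q\|_{L^2}$, and so it is represented by some
$z\in L^2(\T;\Rn)$. Thus
\begin{equation}\label{field}
  \int z\cdot\nabla\varphi\dx=\ell(\varphi),\qquad
  \int z\cdot q\dx\le\int W(q)\dx
\end{equation}
for all Lipschitz $\varphi$ on $\T$ and all $q\in L^2(\T;\Rn)$.

The identity in \eqref{field} says that $\divo z=\lambda(u-f)$. In the inequality,
take $q=p\mathbf 1_S$ with $p\in\Q^n$ and $S=\set{z\cdot p>W(p)}$. It follows that
each of these countably many sets $S$ is null. As $W$ is continuous, $z\in\Wulff$
a.e., and in particular $z$ is bounded. Finally, the function
$W(\nabla u)-z\cdot\nabla u$ is now nonnegative a.e., while its integral equals
$\int W(\nabla u)\dx-\ell(u)\le0$ by \eqref{field} and \eqref{variation}. It
therefore vanishes a.e., and \eqref{subdiff} gives $z\in\partial W(\nabla u)$ a.e.
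\end{proof}

\section{Construction of the facet by rounding}\label{sec:facet}

We now prove Theorem~\ref{th:main}. For $n=0$ every facet is Cahn-Hoffman, so let
$n\ge1$. Let $N:=\set{a+y:\ a\in A,\ |y|\le\rho}$, and let $U$ be an open ball
containing this compact set. If $x\notin N$, the closed ball of radius $\rho$ about
$x$ misses $A$, and so $\chi$ is constant on it. Hence
\begin{equation}\label{outside}
  \chi^\rho=\chi\ne0\qquad\text{on }\Rn\setminus N.
\end{equation}

The function
\begin{equation}\label{envelope}
  f_0(x):=\sup_{y\in\Rn}\Big(\chi(y)-\frac2\rho|x-y|\Big)
\end{equation}
is $\frac2\rho$-Lipschitz and satisfies $\chi\le f_0\le\chi^\rho$. Indeed, $y=x$
gives the lower bound. For the upper bound, the terms with $|x-y|\le\rho$ are at
most $\chi^\rho(x)$, and the others are less than $-1$.

Choose a periodic Lipschitz function $f$ equal to $f_0$ on $U$, by cutting $f_0$
off outside $U$ and repeating it with a large period $R$. Let $u$ and $z$ be given
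by Proposition~\ref{pr:function} with $\e=\frac12$, and define the Lipschitz
function
\[
  \psi:=
  \begin{cases}
    u-\frac12 & \text{where } u>\frac12,\\
    0         & \text{where } |u|\le\frac12,\\
    u+\frac12 & \text{where } u<-\frac12.
  \end{cases}
\]
On $U$ we have $|f|\le1$ and hence $|u|<\frac32$. Therefore
$|\sign\psi-u|\le\frac12$, and so $|\sign\psi-f|<1$ there. This gives
$\chi-1<\sign\psi<\chi^\rho+1$, and since all of these quantities are integers,
\begin{equation}\label{sandwich}
  \chi\le\sign\psi\le\chi^\rho\qquad\text{on }U.
\end{equation}

Set $\tilde\chi:=\sign\psi$ on $U$ and $\tilde\chi:=\chi$ on $\Rn\setminus N$. By
\eqref{outside} and \eqref{sandwich} the two definitions agree on $U\setminus N$,
and $\chi\le\tilde\chi\le\chi^\rho$ on $\Rn$. The set
$G:=\set{\tilde\chi=0}=N\cap\set{\psi=0}$ is a compact subset of $U$. The function
$\tilde\chi$ is continuous on each of the open sets $U\setminus G$ and
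$\Rn\setminus N$, whose union is $\Rn\setminus G$. Thus $(G,\tilde\chi)$ is a
facet.

By \eqref{locality}, at almost every point $\nabla\psi$ equals $\nabla u$ or $0$.
In either case \eqref{subdiff} yields
\[
  z\in\partial W(\nabla u)\subset\partial W(\nabla\psi).
\]
Lastly, $\divo z=\lambda(u-f)$ is bounded and Lipschitz, and so it belongs to
$L^2(U)$. Hence $(G,\tilde\chi)$ is a $W^\circ$-$(L^2)$ Cahn-Hoffman facet, and
Theorem~\ref{th:main} is proved. \qed

\section{Facets for the crystalline mean curvature flow}\label{sec:flow}

In the comparison principle of \cite[Section~4]{GP18}, facets are approximated
with respect to a \emph{sliced} energy density. This is the directional derivative
of a crystalline anisotropy at a given slope, restricted to a subspace. Such a
function is convex and positively one-homogeneous, but it need not be positive.
Definition~\ref{de:CH} still makes sense for it, and our argument covers this case
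too.

\begin{corollary}\label{co:sliced}
Theorem~\ref{th:main} holds for every convex, positively one-homogeneous function
$W\colon\Rn\to\R$.
\end{corollary}

\begin{proof}
The proof above used $W\ge0$, but not that $W$ vanishes only at the origin. Pick
$\xi\in\partial W(0)$ and apply it to the nonnegative function
$p\mapsto W(p)-\xi\cdot p$, whose subdifferential is $\partial W(p)-\xi$. Then
replace $z$ by $z+\xi$, which has the same divergence.
\end{proof}

This supplies the facets of the test functions in \cite[Section~4]{GP18}. The
viscosity arguments given there, which lead from the approximation theorem to the
well-posedness of the level set flow, are unaffected, and we do not repeat them.

\begin{thebibliography}{GGP14}

\bibitem[CC06]{CC}
V.~Caselles and A.~Chambolle,
\emph{Anisotropic curvature-driven flow of convex sets},
Nonlinear Anal. \textbf{65} (2006), 1547--1577.

\bibitem[Ch04]{Ch}
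A.~Chambolle,
\emph{An algorithm for mean curvature motion},
Interfaces Free Bound. \textbf{6} (2004), 195--218.

\bibitem[GGP13]{GGP13}
M.-H.~Giga, Y.~Giga and N.~Po\v{z}\'ar,
\emph{Anisotropic total variation flow of non-divergence type on a higher
dimensional torus},
Adv. Math. Sci. Appl. \textbf{23} (2013), 235--266.

\bibitem[GGP14]{GGP14}
M.-H.~Giga, Y.~Giga and N.~Po\v{z}\'ar,
\emph{Periodic total variation flow of non-divergence type in $\mathbb R^n$},
J. Math. Pures Appl. (9) \textbf{102} (2014), 203--233.

\bibitem[GP16]{GP16}
Y.~Giga and N.~Po\v{z}\'ar,
\emph{A level set crystalline mean curvature flow of surfaces},
Adv. Differential Equations \textbf{21} (2016), 631--698; arXiv:1601.01802.

\bibitem[GP18]{GP18}
Y.~Giga and N.~Po\v{z}\'ar,
\emph{Approximation of general facets by regular facets with respect to
anisotropic total variation energies and its application to the crystalline mean
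curvature flow},
Comm. Pure Appl. Math. \textbf{71} (2018), 1461--1491. Numbering refers to
arXiv:1702.05220.

\bibitem[GP20]{GP20}
Y.~Giga and N.~Po\v{z}\'ar,
\emph{Viscosity solutions for the crystalline mean curvature flow with a
nonuniform driving force term},
SN Partial Differ. Equ. Appl. \textbf{1} (2020); arXiv:2006.04375.

\bibitem[GP22]{GP22}
Y.~Giga and N.~Po\v{z}\'ar,
\emph{Motion by crystalline-like mean curvature: a survey},
Bull. Math. Sci. \textbf{12} (2022); arXiv:2112.05294.

\bibitem[Gi03]{Giusti}
E.~Giusti,
\emph{Direct methods in the calculus of variations},
World Scientific, 2003.

\bibitem[KS22]{KS}
J.~Kinnunen and C.~Scheven,
\emph{On the definition of solution to the total variation flow},
Calc. Var. Partial Differential Equations \textbf{61} (2022); arXiv:2106.05711.

\bibitem[MT11]{MT}
C.~Mariconda and G.~Treu,
\emph{A Haar-Rado type theorem for minimizers in Sobolev spaces},
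ESAIM Control Optim. Calc. Var. \textbf{17} (2011), 1133--1143.

\bibitem[Mc34]{McS}
E.~J.~McShane,
\emph{Extension of range of functions},
Bull. Amer. Math. Soc. \textbf{40} (1934), 837--842.

\bibitem[Mo05]{Moll}
J.~S.~Moll,
\emph{The anisotropic total variation flow},
Math. Ann. \textbf{332} (2005), 177--218.

\bibitem[ROF92]{ROF}
L.~I.~Rudin, S.~Osher and E.~Fatemi,
\emph{Nonlinear total variation based noise removal algorithms},
Phys. D \textbf{60} (1992), 259--268.

\end{thebibliography}

\end{document}
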